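\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\def\re{\mathop{\mathrm{Re}}\nolimits}
\def\im{\mathop{\mathrm{Im}}\nolimits}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ol{\overline}

\title[Global Torelli for the mirror quintic]{On the period map of the mirror quintic family:\\ the global Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a smooth mirror quintic threefold is determined by the polarized integral Hodge structure on its third cohomology. Moreover every Hodge isometry between two members of the family is induced, up to sign, by an isomorphism. Hence the extended period map to the Kato--Usui space of the full group $Sp(4,\Z)$ is injective. Injectivity was previously known generically, and modulo the monodromy group, which has infinite index.
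\end{abstract}
\maketitle

\section{Introduction}
Let $\zeta=e^{2\pi i/5}$. For $\psi\in\C$ with $\psi^5\neq1$, the mirror quintic $W_\psi$ is a crepant resolution of the quotient of
$$x_1^5+\dots+x_5^5-5\psi x_1\cdots x_5=0$$
by $(\Z/5)^3$. We use one toric resolution for all $\psi$. Multiplication of $x_1$ by $\zeta^{-1}$ gives an isomorphism $\iota:W_\psi\to W_{\zeta\psi}$. Integral (co)homology is taken modulo torsion throughout.

Let $D$ be the period domain of weight $3$ with Hodge numbers $(1,1,1,1)$, and let $\Xi$ be the fan of rational nilpotent rays. By the theory of Kato--Usui \cite{ku}, the period map extends to the projective line with coordinate $\psi^5$ (see \cite{u}):
$$\begin{array}{ccc}
\mathbb{P}^1&\stackrel{\Phi}{\longrightarrow}&Sp(4,\Z)\backslash D_\Xi\\
\cup&&\cup\\
\mathbb{P}^1\setminus\{1,\infty\}&\longrightarrow&Sp(4,\Z)\backslash D.
\end{array}$$
The global Torelli problem asks whether $\Phi$ is injective. The domain $D$ is not Hermitian symmetric. It is covered by compact curves, from which Hayama \cite{h} deduced that the Kato--Usui torsor at the degeneration $\psi^5=1$ is non-trivial. The classical method of separating periods by automorphic forms is not available here.

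Usui \cite{u} used the boundary points to prove the \emph{generic} Torelli theorem for this family. Shirakawa \cite{sh} and Hayama--Kanazawa \cite{hk} extended it to other one-parameter families. These arguments leave open whether the period curve crosses itself. Filip \cite{f} proved injectivity modulo the monodromy group. That group has infinite index in $Sp(4,\Z)$ by \cite{bt}, so his theorem does not compare abstract Hodge structures. The statements in \cite{lst} concern marked manifolds.

For Calabi--Yau threefolds in general the Torelli theorem is false, even birationally \cite{or}. For quintics it holds generically \cite{v}, and a global theorem for a family related to a ball quotient is given in \cite{sx}.

\subsection*{Main result}
\begin{thm}\label{main}
Let $g:H^3(W_\psi,\Z)\to H^3(W_{\psi'},\Z)$ be an isomorphism of polarized Hodge structures. Then $\psi^5=\psi'^5$, and $g$ or $-g$ is induced by a power of $\iota$. In particular $W_\psi\cong W_{\psi'}$, and $\Phi:\mathbb{P}^1\to Sp(4,\Z)\backslash D_\Xi$ is injective.
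\end{thm}
We know of no earlier global Torelli theorem, without marking or genericity hypothesis, for a complete family of Calabi--Yau threefolds with Zariski dense monodromy.

\subsection*{Outline of the proof}
We work on the sector $0\le\arg\psi\le2\pi/5$, over which there is a distinguished $3$-cycle $v$.
\begin{enumerate}
\item[{\bf Step 1.}] On the real axis, the periods are governed by one concave function (\S3).
\item[{\bf Step 2.}] The maximum principle turns this into inequalities on the whole sector (\S4).
\item[{\bf Step 3.}] By the integrality of intersection numbers, a Hodge isometry fixes $v$ up to evident symmetries. Its action on $v^\perp/\Z v$ is then forced to be trivial (\S5).
\end{enumerate}
The numerical input consists of the first few terms of the period series. Reflections in the real axis are also used in \cite{f}. For positivity properties of the mirror map like those in Lemma \ref{univ} see \cite{kr}, and for maximum principles of the kind used in \S4.3 see \cite{dl}.

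\section{Periods of the mirror quintic}
\subsection{The lattice}
Let $L=\Z[\zeta]$. For $a\in L$ and $5\nmid m$, let $a_m$ be the image of $a$ under $\zeta\mapsto\zeta^m$. Put $\phi=(1+\sqrt5)/2$ and $\lambda=\frac45\sin36^\circ=0.47022\ldots$, and define
$$Q(a,b)=\lambda\im(\bar a_1b_1)-\lambda\phi\im(\bar a_2b_2).$$
Thus $Q(\zeta^j,\zeta^{j+1})=0$ and $Q(\zeta^j,\zeta^{j+2})=1$. We set
$$v=1,\quad e=1-\zeta^{-1},\quad \delta=2-\zeta-\zeta^{-1},\quad \ell=\tfrac12-\zeta+2\zeta^{-1}+\zeta^{-2}.$$
Then $Q(e,\delta)=Q(\ell,v)=1$ and the other pairings vanish. The elements $v,e,\delta,\ell+v/2$ form a basis of $L$. Let
$$S=\{re^{i\omega}\mid r\ge0,\ 0\le\omega\le2\pi/5\}\setminus\{1,\zeta\},\qquad I=[0,1),\qquad J=(1,\infty).$$

We recall the computation of the periods from \cite[\S3]{cogp} (see also \cite{dm}). Over $S$, the lattice $H_3(W_\psi,\Z)$ with its intersection form is $(L,\pm Q)$. The periods $Z_a$ of a suitable holomorphic $3$-form have the following properties.
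\begin{enumerate}
\item[(P1)] For $|\psi|\le1$ we have $Z_a=\sum_{m\ge1,\,5\nmid m}a_mc_m\psi^{m-1}$. Here $c_1=1$, and $c_m$ is proportional to $(-1)^{m-1}5^m\sin^3(\pi m/5)\,\Gamma(m/5)^5/(m-1)!$.
\item[(P2)] At $\psi=1$, the period $Z_\delta$ is holomorphic with a simple zero. Each $Z_a$ is $\pm\frac{Q(a,\delta)}{2\pi i}Z_\delta\log(\psi-1)$ plus a holomorphic function.
\item[(P3)] For $|\psi|>1$, up to a common nowhere vanishing factor,
$$Z_a=\sum_{n\ge0}\mathop{\mathrm{Res}}_{\nu=n}\frac{\Gamma(1+5\nu)}{\Gamma(1+\nu)^5}\,\frac{(5\psi)^{-5\nu}R_a(\nu)}{\sin^2\pi\nu},$$
where $R_v=1$, $R_e=1-e^{2\pi i\nu}$ and $R_\delta=5-5/(4\sin^2\pi\nu)$.
\end{enumerate}
In the notation of \cite{cogp}, $\varpi_j$ is a fixed constant times $\psi Z_{\zeta^je}$, and the integral symplectic basis given there spans $(1-\zeta)^{-1}\Z[\zeta]e=L$. Formula (P3) is the Mellin--Barnes continuation of (P1), because $R_a(-m/5)=a_m$. To six decimals,
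\begin{equation}\label{coef}
c_2=-0.557743,\qquad c_3=0.190180,\qquad c_4=-0.021852,
\end{equation}
and we have
\begin{equation}\label{rec}
c_{m+5}=\frac{m^4}{(m+1)(m+2)(m+3)(m+4)}\,c_m.
\end{equation}

We write a linear form on $L$ as $X(a)=\sum_{k=1}^4a_kX_k$, and put
$$h(X,Y)=X_1\bar Y_1-X_4\bar Y_4-\phi^{-1}(X_2\bar Y_2-X_3\bar Y_3).$$
The form $p(a)=Z_a$ spans $H^{3,0}$, and $h_1=h(p,p)$ is positive. The form $q=p'-h(p',p)p/h_1$ spans $H^{2,1}$, and $h_2=-h(q,q)$ is positive. Put
$$u_1=\sqrt{\lambda/h_1}\;p,\qquad u_2=\sqrt{\lambda/h_2}\;q,\qquad \rho(a)=|u_1(a)/u_2(a)|^2.$$
The Hodge--Riemann relations say that
\begin{equation}\label{HR}
Q(a,b)=\im\bigl(\ol{u_1(a)}u_1(b)\bigr)-\im\bigl(\ol{u_2(a)}u_2(b)\bigr).
\end{equation}

\begin{lem}\label{lin}
Let $a,\hat a,b\in L_\R$ satisfy $Q(b,a)=Q(b,\hat a)=0$ and $Q(a,\hat a)=1$. Put $z=Z_a/Z_b$ and $\hat z=Z_{\hat a}/Z_b$. At a point where $Z_b\ne0$, $\im z\neq0$ and $dz\ne0$, we have $u_2(b)\neq0$, and $z_2=u_2(a)/u_2(b)$ satisfies
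$$\im z_2=\rho(b)\im z,\qquad (z_2-z)\Bigl(\im z\cdot\frac{d\hat z}{dz}-\im\hat z\Bigr)=|u_1(b)|^{-2}.$$
\end{lem}
\begin{proof}
Applying (\ref{HR}) to $Q(b,a)=0$ gives $u_2(b)\ne0$ and the first formula. Likewise $\im\hat z_2=\rho(b)\im\hat z$, where $\hat z_2=u_2(\hat a)/u_2(b)$. The forms $u_2/u_2(b)-u_1/u_1(b)$ and $d(p/Z_b)$ lie in $F^2$ and vanish on $b$, so they are proportional. Hence the left side of the second formula equals $(\hat z_2-\hat z)\im z-(z_2-z)\im\hat z$. Its imaginary part is $0$. By (\ref{HR}) its real part is $Q(a,\hat a)|u_1(b)|^{-2}$.
\end{proof}

\subsection{Special coordinates}
We define
$$\sigma=\frac{Z_e}{Z_v},\qquad s=\frac{Z_\delta}{Z_v},\qquad w=\frac{ds}{d\sigma},\qquad t=x+iy=-\frac1\sigma,$$
$$\alpha=\im\sigma,\qquad \beta=-\im s,\qquad \sigma_2=\frac{u_2(e)}{u_2(v)},\qquad t_2=x_2+iy_2=-\frac1{\sigma_2},$$
$$H=|u_1(v)|^{-2},\qquad K=|u_1(e)|^{-2}=|t|^2H.$$
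Put $f=st$. Since $F^2$ is isotropic, the function $F=\frac12(tZ_\ell/Z_e-f)$ has derivative $F'=Z_\ell/Z_e$ with respect to $t$. Then
\begin{equation}\label{pre}
f=tF'-2F,\qquad w=t^2F''-2tF'+2F,\qquad K=2\im F-2y\re F'.
\end{equation}
The last formula is (\ref{HR}) contracted with $e\wedge\delta+\ell\wedge v$. Lemma \ref{lin}, applied to $(e,\delta,v)$ and to $(-v,\ell,e)$, gives
\begin{equation}\label{shear}
\sigma_2-\sigma=\frac{H}{\alpha w+\beta},\qquad \rho(v)=\frac{\im\sigma_2}{\alpha},\qquad
t_2-t=\frac{K}{yF''-\im F'},\qquad \rho(e)=\frac{y_2}{y}.
\end{equation}
Its hypotheses hold on all of $S$ by Lemma \ref{univ} below.

Put $\psi^*=\zeta\bar\psi$ and $a^*=\zeta^{-1}\bar a$. By (P1), $Z_a(\psi^*)=\zeta^{-1}\ol{Z_{a^*}(\psi)}$ on $S$. We have
$$v^*=v-e,\qquad e^*=-e,\qquad \delta^*=\delta-\ell+\tfrac52v-5e.$$
For a function $X$ on $S$ write $X^*(\psi)=X(\psi^*)$. Then
\begin{equation}\label{star}
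\ol{t^*}=-1-t,\qquad \ol{s^*}=\frac{f+F'+\frac52t+5}{t+1},\qquad \ol{w^*}=-w-(2t+1)F''+2F'+\frac52.
\end{equation}
The boundary of $S$ consists of the four arcs $I,J,I^*,J^*$.

Near $\psi=\infty$, $F$ is the usual prepotential:
\begin{equation}\label{lcs}
F=\tfrac56t^3-\tfrac{25}{12}t+\tfrac i2c+G,\qquad c=\frac{25}{\pi^3}\sum_{n\ge1}n^{-3}=0.969\ldots,
\end{equation}
where $iG$ is a real power series in $e^{2\pi it}$ without constant term. Indeed, the residues at $\nu=0$ in (P3) give $f=\frac56t^3+\frac{25}{12}t-ic$ up to exponentially small terms. Since $s$ and $it$ are real on $J$, (\ref{star}) gives $f(t+1)-f(t)=F'+\frac52t+5$. Together with $f=tF'-2F$, this yields the polynomial part of $F$ and the periodicity of $G$.

\subsection{Equivalences}
\begin{dfn}
Let $\psi,\psi'\in S$. An \emph{equivalence} from $\psi'$ to $\psi$ of sign $+1$ (resp.\ $-1$) is an element $g\in GL(L)$ such that, for $j=1,2$, the form $u_j(\psi)\circ g$ is a multiple of $u_j(\psi')$ (resp.\ of $\ol{u_j(\psi')}$) by a number of modulus one.
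\end{dfn}
Equivalences of sign $+1$ are the isomorphisms of polarized Hodge structures. There are three evident equivalences of sign $-1$:
\begin{itemize}
\item the map $a\mapsto a^*$, from $\psi$ to $\psi^*$;
\item the map $a\mapsto\bar a$, at each point of $I$;
\item the map $(v,\delta,e,\ell)\mapsto(v,\delta,-e,-\ell)$, at each point of $J$.
\end{itemize}
Composites of these and of $-1$ are called \emph{standard}. At $\psi=0$ they include multiplication by $\zeta$.

\section{The series and the real axis}
\subsection{The series}
Write $\psi=re^{i\omega}$ and put $r_0=0.42$.

\begin{lem}\label{disc}
If $r\le1$, then $\re Z_v>0$, $H<10$ and $|u_1(2v-e)|^2>\lambda$.
\end{lem}
\begin{proof}
For $m\ge6$, (\ref{rec}) gives $(m+8)|c_{m+5}|\le(m-2)|c_m|$. By telescoping, $\sum_{j\ge0}|c_{m+5j}|\le(m+3)|c_m|/5$. Hence
$$|p_1-1|\le0.015r^5,\quad |p_2-c_2\psi|\le0.05r^6,\quad |p_3-c_3\psi^2|\le0.041r^7,\quad |p_4|\le0.03r^3.$$
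So $h_1\le1+0.031r^5-0.12r^2\le1$. Further,
$$\re Z_v\ge1-c_3-\frac{c_2^2}{8c_3}-0.136>0.468,\qquad |Z_{2v-e}|\ge0.955\,\phi-0.84\,\phi^{-1}>1.$$
The assertions follow from $|u_1(a)|^2=\lambda|Z_a|^2/h_1$.
\end{proof}

\begin{lem}\label{small}
Let $\psi\in S$ and $r\le r_0$.
\begin{enumerate}
\item If $r=r_0$, then $|u_2(v)u_2(v^*)|\le0.52$.
\item Let $0\ne a\in L$ satisfy $|u_1(a)|^2\le\lambda$ and $|u_2(a)|\le\min(|u_2(v)|,|u_2(v^*)|)$. Then $a=\pm\zeta^j$ for some $j$. If $\psi\ne0$, then $a=\pm v$ or $a=\pm v^*$.
\end{enumerate}
\end{lem}
\begin{proof}
We first allow any $\omega$. For $m\geq 6$ the numbers $(m-1)|c_m|$ decrease along each class modulo $5$, so the tails of the series are bounded by geometric series. This gives the following bounds.
\begin{itemize}
\item For $k=1,\dots,4$, the relative error in $p_k\approx c_k\psi^{k-1}$ is at most $r/r_0$ times $0.00012$, $0.0006$, $0.0013$, $0.0021$.
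\item For $k=2,3,4$, the relative error in $p_k'\approx(k-1)c_k\psi^{k-2}$ is at most $r/r_0$ times $0.0036$, $0.0045$, $0.0054$. Also $|p_1'|\le0.0032r$.
\end{itemize}
Therefore
\begin{align*}
|h_1-(1-0.19226r^2+0.02235r^4)|&\le0.0003,\\
|h(p',p)+\bar\psi(0.19226-0.04471r^2+0.00143r^4)|&\le0.0041r.
\end{align*}
So $h_1\ge0.966$ and $|h(p',p)/h_1+0.19\bar\psi|\le0.007r$. It follows that
$$q\approx(0.19\bar\psi,\ c_2-0.106r^2,\ 0.385\psi,\ -0.066\psi^2),$$
with errors at most $0.011r$, $0.007r$, $0.007r$, $0.001r$ in the four entries. In particular $h_2\ge0.179$.

Thus $-q(v)$ is within $0.026r$ of a number $M$ with
\begin{align*}
\re M&=|c_2|+0.172r^2-0.575r\cos\omega-0.132r^2\sin^2\omega>0.31,\\
\im M&=-r\sin\omega\,(0.195-0.132r\cos\omega).
\end{align*}
Using $\re M\le|M|\le\re M+(\im M)^2/(2\re M)$, we get
\begin{align}
|q(v)|&\le|c_2|+0.1r-0.575r\cos\omega&&(|\omega|\le72^\circ),\label{up}\\
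|q(v)|&\ge|c_2|-0.21r&&(72^\circ\le|\omega|\le180^\circ).\label{low}
\end{align}
Note that $|q(\zeta^j)|$ at $\psi$ equals $|q(v)|$ at $\zeta^j\psi$.

(1) For $\psi\in S$ we have $\cos\omega+\cos(72^\circ-\omega)\ge1.309$. By (\ref{up}) the mean of $|q(v)|$ and $|q(v^*)|$ is at most $0.442$. Finally $0.442^2\lambda/0.179<0.52$.

(2) One of $\psi$ and $\zeta^{-1}\psi$ has argument at most $36^\circ$ in modulus. So (\ref{up}) gives $|q(a)|\le|c_2|-0.36r$. Also $|p(a)|\le\sqrt{h_1}$. Expanding the forms $a\mapsto a_k$ in the $h$-orthogonal basis $p,q,\bar q,\bar p$, we obtain
\begin{align*}
|a_1|&\le\frac{|p_1|+|p_4|}{\sqrt{h_1}}+\frac{|q_1|+|q_4|}{h_2}|q(a)|\le1.02+\frac{0.23r\,(0.558-0.36r)}{0.179}<1.3,\\
\phi|a_2|&\le\frac{|p_2|+|p_3|}{\sqrt{h_1}}+\frac{|q_2|+|q_3|}{h_2}|q(a)|\\
&\le0.28+\frac{(0.558+0.444r)(0.558-0.36r)}{0.179}<1.3\,\phi.
\end{align*}
The two conjugates of $a\bar a\in\Z[\phi]$ thus lie in $(0,1.69)$. Their difference lies in $\sqrt5\,\Z$, so $a\bar a=1$. By Kronecker's theorem $a=\pm\zeta^j$. If $r>0$, then (\ref{low}) leaves only $j\equiv0,-1$.
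\end{proof}

\subsection{The real axis}
Put
$$A_n=\frac{(5n)!}{(n!)^5\,5^{5n}},\qquad B_n=5\log5-5\sum_{n<j\le5n}\frac1j.$$
On $J$, (P3) gives $x=0$ and
$$2\pi y=5\log\psi+\frac{\sum A_nB_n\psi^{-5n}}{\sum A_n\psi^{-5n}}.$$
The $B_n$ decrease to $0$, so $dy/d\psi>0$ on $J$. We have $B_0=8.047\ldots$ and $B_1=1.630\ldots$. Also $A_1=0.0384$, $A_2>0.0116$, and $n^2A_n$ increases to $\sqrt5/(4\pi^2)$. Hence $0.05<\sum_{n\ge1}A_n<0.075$, and the value $y_c$ of $y$ at $\psi=1$ satisfies
\begin{equation}\label{yc}
1.19<y_c<1.25.
\end{equation}

On $I$ the function $s$ is real, and $2\re\sigma=s$ because $e+\bar e=\delta$. We write
$$1-\sigma=\xi-i\eta,\qquad s=2-2\xi.$$
At $\psi=0$ we have $(\xi,\eta)=(\xi_0,\eta_0):=(\sin18^\circ,\cos18^\circ)$ and $H=1/\lambda$. At $\psi=1$ we have $(\xi,\eta)=(1,1/y_c)$.

\begin{lem}\label{I}
On $I$, $\xi$ is strictly increasing and $\eta$ is a strictly concave function of $\xi$. Define $\vartheta$ by $\tan\vartheta=-d\eta/d\xi$. Then $-18^\circ\le\vartheta<90^\circ$, and
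\begin{gather*}
0.8<1/y_c\le\eta<1,\qquad dH=4\eta\,d\xi,\qquad 1.137+3.2\xi\le H\le0.891+4\xi,\\
1/w=\tfrac12(1+i\tan\vartheta),\qquad F''=\sigma^2e^{-2i\vartheta}-|\sigma|^2+i(H+s\eta).
\end{gather*}
Moreover $|\sigma|^2<1.48$, $H+s\eta>3.2$ and $0.67<y\le y_c$. For $\psi\ne0$ we have $\xi^2+\eta^2>1$.
\end{lem}
\begin{proof}
The map $(u_1,u_2)$ is injective on $L_\R$, and on $I$ it takes real values at $v$ and $\delta$. So the Wronskian of $Z_v,Z_\delta$ does not vanish, and $ds\ne0$.

The Wronskian of $Z_v,Z_e,Z_\delta$ does not vanish either. Otherwise $F^1=\langle p,p',p''\rangle$ would contain the form $Q(v,\cdot)$, which means $Z_v=0$, contrary to Lemma \ref{disc}. Hence $\vartheta$ is strictly monotone. By (P1), $\vartheta(0)=-18^\circ$.

At $\psi=r_0$, (\ref{coef}) and (\ref{rec}) give, to five decimals,
\begin{align*}
p&=(1.00011,\,-0.23439,\,0.03359,\,-0.00162),\\
p'&=(0.00131,\,-0.55970,\,0.16046,\,-0.01163).
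\end{align*}
Therefore
\begin{equation}\label{r0}
0.590<\xi<0.591,\qquad 0.996<\eta<0.997,\qquad 0.004<\tan\vartheta<0.006\qquad\text{at }\psi=r_0.
\end{equation}
So $\vartheta$ increases and $\eta$ is concave. The values at the end points give the lower bound for $\eta$, and the tangent line at $r_0$ gives $\eta<1$.

Since $\bar\ell=-\ell$, the ratio $Z_\ell/Z_v=\sigma F'$ is purely imaginary on $I$. By (\ref{pre}) it equals $-i(H+s\eta)$, and $d(\sigma F')=\sigma\,ds-s\,d\sigma$. These give the formulas for $dH$ and $F''$. Integrating $dH$ gives the bounds on $H$. The bounds on $|\sigma|^2$, $H+s\eta$ and $y=\eta/|\sigma|^2$ follow.

Finally, the function $\xi_0\xi+\eta_0\eta$ is concave. It equals $1$ at $\psi=0$ and exceeds $1$ at $\psi=1$. This gives the last claim.
\end{proof}

\begin{lem}\label{Istar}
On $I$ we have
$$\re w^*>1.8,\qquad 0\le\beta^*\le2\re w^*,\qquad 2\alpha^*+\beta^*\ge1.7,\qquad |u_1(v^*)|^2\le\lambda.$$
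Also $|w^*-1|>1$ for $\psi\ne0$.
\end{lem}
\begin{proof}
By (\ref{pre}) and (\ref{star}), $d\ol{w^*}=-(1-\sigma)^2dw$. On $I$ we have $w=1+e^{-2i\vartheta}$. Comparing derivatives and the values at $0$, we find
$$\ol{w^*}=\tfrac12+2\xi^2-iH-(\xi-i\eta)^2w.$$
Hence $\re w^*=\frac12+2\mu^2$, where $\mu=\eta\cos\vartheta+\xi\sin\vartheta$. The two end points of the graph of $\eta$ lie below each tangent line, so
$$\mu\ge\max\bigl(\cos(\vartheta-18^\circ),\ 0.8\cos\vartheta+\sin\vartheta\bigr).$$
Thus $\re w^*>1.8$ always, and $\re w^*>2$ if $\vartheta>-12^\circ$.

If $\vartheta\le-12^\circ$, then $\eta\ge\eta_0$, so $43^\circ\le\arg(\xi+i\eta)\le73^\circ$. The argument of $d\ol{w^*}/d\vartheta=2i(\xi-i\eta)^2e^{-2i\vartheta}$ then lies in $[-32^\circ,40^\circ]$. So $\re\bigl(e^{\pi i/5}(\ol{w^*}-1)\bigr)$ strictly increases from its initial value $1$. This proves the claims on $w^*$.

By (\ref{star}),
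$$\alpha^*=\frac{\eta}{\xi^2+\eta^2},\qquad \beta^*=\frac{\xi H-\eta(2\xi^2+\frac12)}{\xi^2+\eta^2}.$$
The function $H/\eta$ has derivative $4+H\eta^{-2}\tan\vartheta>0$. It starts at $\sqrt5$, and it exceeds $3$ for $\xi\ge0.8$. On the other hand $2\xi+1/(2\xi)$ is at most $\sqrt5$ on $[\xi_0,0.8]$ and at most $2.5$ on $[0.8,1]$. So $\beta^*\ge0$. Also $\beta^*\le H/(2\eta)<3.1<2\re w^*$. Next, by Lemma \ref{I},
$$(\xi^2+\eta^2)(2\alpha^*+\beta^*-1.7)\ge1.137\xi-0.5\xi^2-0.2>0.$$

Finally $|u_1(v^*)|^2=(\xi^2+\eta^2)/H$. Put $\Delta=\xi-\xi_0$. By concavity the mean of $\eta$ over $[\xi_0,\xi]$ exceeds $0.875$, so $\lambda H-1\ge1.64\Delta$. On the other hand,
$$\xi^2+\eta^2-1\le\Delta(0.619+\Delta)+\min(0.65\Delta,\,0.096)\le1.64\Delta,$$
as one sees by treating $\Delta\le0.35$ and $0.35\le\Delta\le0.691$ separately.
\end{proof}

\begin{lem}\label{J}
On $J$ we have $\beta=\re w=\re F''=0$, $\im w<0$, $\im F''>0$ and $H>4.3$. Moreover
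$$\re w^*\ge5/2,\qquad 2\alpha^*\le\beta^*\le2\re w^*.$$
\end{lem}
\begin{proof}
On $J$ the functions $s$ and $P=-F'$ are real, and $w=iy^2s_y$. Lemma \ref{lin} shows that $w\ne0$. Since $s=0$ at $\psi=1$ and $s\to-\infty$ at infinity, we get $s<0$ and $s_y<0$. From (\ref{pre}),
$$yH=P-s,\qquad (P+s)_y=H,\qquad H_y=-2s_y/y,\qquad F''=i(H-s_y).$$
At $\psi=1$ we have $4.3<H<5$ by Lemma \ref{I}. Hence $4.3<H<5-2s$ and $P+s>4.3y_c>5$ on $J$. By (\ref{star}),
$$\alpha^*=\frac y{1+y^2},\qquad \beta^*=\alpha^*\Bigl(P+s-\frac52\Bigr),\qquad \re w^*=\frac52-2s-2ys_y.$$
The claims follow, since $\beta^*\le(P+s)/y\le H$.
\end{proof}

\section{Inequalities on the sector}
Every function to which we apply the maximum principle grows at most like a power of a logarithm at $\psi=1,\zeta,\infty$. This follows from (P2), (\ref{lcs}) and, for the $u_j$, the norm estimates of \cite{s}. By the Phragm\'en--Lindel\"of principle these three points can be ignored.

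\subsection{Harmonic functions}
\begin{lem}\label{univ}
The periods $Z_e$ and $Z_v$ do not vanish on $S$. The function $t$ is injective on $S$, and $dt\neq0$. Its image satisfies
$$\{-1\le x\le0,\ y>y_c\}\subset t(S)\subset\{-1\le x\le0,\ y>0.67\}.$$
In particular $0\le\re\sigma<1$. If $|\psi|\ge1$, then $y\ge y_c$.
\end{lem}
\begin{proof}
Put $z=\psi^{-5}$. The sequence $A_n=\prod_{k=1}^4(k/5)_n/n!$ is a product of moment sequences of beta distributions. So $\sum A_nz^n=\int_0^1(1-uz)^{-1}dm(u)$ for a positive measure $m$, and this function has no zero outside $[1,\infty)$. With Lemmas \ref{disc} and \ref{I}, this shows that $Z_e\ne0$ on $S$.

By Lemma \ref{I}, $t$ maps $I\setminus\{0\}$ injectively into the set $-\frac12<x<0$, $0.67<y\le y_c$. It maps $J$ injectively onto the ray $x=0$, $y>y_c$. The images of $I^*$ and $J^*$ are the reflections of these in $x=-\frac12$. So the boundary is mapped onto a simple curve. By the argument principle, $t$ maps the interior conformally onto the region enclosed. We saw in \S3.2 that $dt\ne0$ on the boundary.

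The function $\Lambda(z)=2\pi it+5\log\psi$ is holomorphic on $\C\setminus[1,\infty)$ and real on $(-\infty,1)$. On the lower half-plane its imaginary part is bounded, with boundary values $0$ or $2\pi x\le0$. So $\Lambda$ is a Pick function, and its Taylor coefficients of positive order at $0$ are non-negative. For $|z|\le1$ we get $-2\pi y\le\re\Lambda(z)\le\Lambda(1)=-2\pi y_c$.
\end{proof}
By (P2), $dt/d\psi$ is asymptotic to a non-zero multiple of $\log(\psi-1)$. Hence $w$ and $F''$ extend continuously to $\psi=1$, and by symmetry to $\psi=\zeta$.

\begin{prop}\label{harm}
The following hold on $S$.
\begin{enumerate}
\item $0<\alpha<1$, $\beta\ge0$ and $2\alpha+\beta\ge2-y/2$.
\item $w\ne0$ and $0\le\re(1/w)\le\frac12$. The value $0$ is taken only on $J$, and the value $\frac12$ only on $I$.
\item $\re\sigma_2\ge\re\sigma$, with equality only on $J$.
\item If $|w|\le1$, then $\beta<0.14$.
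\end{enumerate}
\end{prop}
\begin{proof}
(1) The bounds on $\alpha$ and $\beta$ hold on the four arcs by \S3.2, hence on $S$. We check the third inequality on each arc.
\begin{itemize}
\item On $J$ and $J^*$ we have $2\alpha+\beta\ge2/y\ge2-y/2$, by Lemma \ref{J}.
\item On $I^*$, and on $I$ where $\eta\ge0.85$, we have $2\alpha+\beta\ge1.7$ and $y>0.67$.
\item On $I$ where $\eta\le0.85$, concavity gives $1-\xi<0.23$. So $y>1$, while $2\alpha>1.6$.
\end{itemize}

(2) We have $\re w\ge0$ on the four arcs, so $\re w>0$ in the interior. On the boundary, Lemmas \ref{I}, \ref{Istar} and \ref{J} give $w\neq0$ and the stated bounds for $\re(1/w)$. Now apply the strong maximum principle to $\re(1/w)$.

(3) This follows from (1), (2) and (\ref{shear}).

(4) Put $\tau=1/w$. We have $\im\tau>-0.17$ on $I\cup J$, and $|\im\tau|<0.28$ on $I^*\cup J^*$. So $\im\tau\geq-0.28$ on $S$. By (2), $|w|\le1$ then implies $\im\tau\ge\sqrt3/2$.

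The inequality $\beta\le2\re w$ holds on the four arcs, hence on $S$. In particular $\beta\le3$ where $\im\tau=\frac13$. The rest of the boundary of the bounded set $\{\im\tau>\frac13\}$ lies on the real axis, where $\beta=0$. On this set we compare $\beta$ with the harmonic measure of the end of a half-strip:
$$\beta\le\frac6\pi\arctan\frac{\sin(2\pi\re\tau)}{\sinh\bigl(2\pi(\im\tau-\frac13)\bigr)}.$$
The right side is less than $0.14$ when $\im\tau\ge\sqrt3/2$.
\end{proof}

\subsection{Estimates from the prepotential}
\begin{prop}\label{large}
The following hold on $S$.
\begin{enumerate}
\item If $y_c\le y\le2$, then $K\le8y^2$.
\item If $y\le2$, then $H<10$.
\item If $y\ge1.7$, then $K>\frac{10}3y^3$.
\item If $y\ge2$, then $\im w<-1$, $\rho(v)>1$ and $y_2\ge0.3y$.
\end{enumerate}
\end{prop}
\begin{proof}
The harmonic function $\re G''=\re F''-5x$ changes sign under $*$ and vanishes on $J$. On $I$ we have $-2|\sigma|^2\le\re F''\le0$ and $0\le-5x\le\frac52$. Hence $|\re G''|\le3$ on $S$.

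By Lemma \ref{univ}, $G$ extends to a periodic holomorphic function on $y>y_c$. Write $G''=\sum_{n\ge1}G_ne^{2\pi in(t-iy_c)}$. Parseval's formula gives $\sum|G_n|^2\le18$. With $E=e^{-2\pi(y-y_c)}$, the Cauchy--Schwarz inequality gives
$$|G''|\le4.25E/\sqrt{1-E^2},\qquad |G'|\le0.87E,\qquad |G|\le0.112E.$$
So by (\ref{pre}) and (\ref{lcs}),
$$\Bigl|K-\frac{10}3y^3-c\Bigr|\le(0.23+1.74y)E\qquad(y\ge y_c).$$
With (\ref{yc}) this proves (1) and (3). Statement (2) follows from (1) if $y\ge y_c$, and from Lemmas \ref{univ} and \ref{disc} otherwise.

If $y\ge2$, then $E<0.009$. We have $w=\frac53t^3+ic+t^2G''-2tG'+2G$, so
$$\im w\le-\tfrac53y(y^2-3)+1+0.05(1+y^2)<-1.$$
Then $\rho(v)>1$ by (\ref{shear}). Again by (\ref{shear}),
$$|t_2-t|\le\frac{\frac{10}3y^3+1.01}{5y^2-0.04y-0.01}\le0.7y.$$
This proves (4).
\end{proof}

\subsection{Hodge norms}
Let $\theta_1,\theta_2$ be the components of the Higgs field in the unitary frames $u_1,u_2$. With $\partial,\bar\partial$ denoting covariant derivatives with respect to $\psi$, we have the usual equations
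\begin{equation}\label{higgs}
\partial u_1=\theta_1u_2,\quad\bar\partial u_1=0,\quad\partial u_2=\theta_2\bar u_2,\quad\bar\partial u_2=\bar\theta_1u_1,\quad \bar\partial\theta_j=0.
\end{equation}
Flatness gives
\begin{equation}\label{toda}
\partial\bar\partial\log|\theta_1|^2=2|\theta_1|^2-|\theta_2|^2,\qquad\partial\bar\partial\log|\theta_2|^2=2|\theta_2|^2-2|\theta_1|^2.
\end{equation}
Here $|\theta_1|^2=h_2/h_1=-\partial\bar\partial\log h_1$. The product $h_2|\theta_2|$ is the modulus of the Yukawa coupling of $p$, which is a non-zero constant times $|1-\psi^5|^{-1}$ by \cite{cogp}.

\begin{prop}\label{norm}
The following hold on $S$.
\begin{enumerate}
\item $|u_1(v)|^2\le\lambda$ and $|u_1(v^*)|^2\le\lambda$.
\item If $|\psi|\ge r_0$, then $|u_2(v)u_2(v^*)|\le0.52$.
\item $\rho(e)=y_2/y\le\frac12$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Both functions are subharmonic, and $*$ exchanges them. So it suffices to check both on $I\cup J$. There $H\ge1/\lambda$, which is the claim for $v$. For $v^*$ use Lemma \ref{Istar} on $I$, and $|u_1(v^*)|^2=(1+y^{-2})/H<0.4$ on $J$.

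(2) Put $k_j=u_j(v)\ol{u_j(v^*)}$. By (\ref{higgs}),
$$\partial\bar\partial k_2=|\theta_1|^2(k_1+k_2)+2|\theta_2|^2\re k_2.$$
Hence $\partial\bar\partial|k_2|\ge|\theta_1|^2(|k_2|-|k_1|)$. By (1), the function $\max(|k_2|,\lambda)$ is subharmonic. It is invariant under $*$, and Lemma \ref{small}(1) bounds it on $|\psi|=r_0$. It remains to bound it on $[r_0,1)$ and on $J$.

Put $A=\alpha/H=|u_2(v)|^2\im\sigma_2$. Then $|k_2|=|u_2(v)|^2|1-\sigma_2|$. On $J$ we have $\re\sigma_2=0$ and $\rho(v)>1$. So $|k_2|^2\le H^{-2}+A^2<\frac18$ there.

On $[r_0,1)$, (\ref{shear}) gives
$$|k_2|^2=A^2+\frac{(\frac12-A\xi)^2}{(\im\sigma_2)^2},\qquad \im\sigma_2=\eta+\frac{\tan\vartheta}{2A}.$$
By Lemma \ref{I} and (\ref{r0}) we have $A\le0.332$, $A\xi\ge0.145$ and $\vartheta>0$. By concavity,
$$\im\sigma_2\ge\eta+(\xi-\xi(r_0))\tan\vartheta\ge\eta(r_0)>0.99.$$
Hence $|k_2|^2<0.24$.

(3) Put $\kappa=|\theta_2/\theta_1|^2$. This is a smooth positive function on $\{\psi^5\ne1\}$. It tends to $\infty$ as $\psi^5\to1$ by (P2), and to $\frac43$ as $\psi\to\infty$ by (\ref{lcs}). By (\ref{toda}), $\partial\bar\partial\log\kappa=|\theta_1|^2(3\kappa-4)$. Looking at a minimum, we see that $\kappa\ge\frac43$ everywhere.

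Now write $u_j$ for $u_j(e)$ and $\rho$ for $\rho(e)$. By (\ref{higgs}),
$$\partial\log\rho=\theta_1\frac{|u_2|^2-|u_1|^2}{u_1\bar u_2}-\theta_2\frac{\bar u_2}{u_2}.$$
At a critical point we get $(1-\rho)^2/\rho=\kappa\ge\frac43$. So $\rho$ has no critical value in $(\frac13,3)$.

The function $\im F''$ is invariant under $*$, and it is positive on $I\cup J$ by Lemmas \ref{I} and \ref{J}. So it is positive on $S$, and $\rho<1$ by (\ref{shear}). On $I$,
$$\rho=\frac{\rho(v)|\sigma|^2}{|\sigma_2|^2}\le\frac{\rho(v)|\sigma|^2}{2\re\sigma_2\im\sigma_2}=\frac{|\sigma|^2}{H+s\eta}<\frac12.$$
The function $\rho$ is invariant under $*$, is continuous at $1$ and $\zeta$, and tends to $\frac13$ at infinity. It extends smoothly and symmetrically across $J$ and $J^*$. A maximum greater than $\frac12$ would therefore be a critical value in $(\frac12,1)$, which is impossible.
\end{proof}

\section{Main result}
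In this section $g$ is an equivalence from $\psi'$ to $\psi$ of sign $\varepsilon$, and a prime denotes the value of a function at $\psi'$. We show that $g$ is standard. For this we may invert $g$, and we may compose it with standard equivalences.

\subsection{The case: $g$ fixes $v$}
\begin{prop}\label{fix}
If $gv=v$, then $g$ is standard.
\end{prop}
\begin{proof}
We have $H=H'$. The map $g$ acts on $v^\perp/\Z v$, which has the basis $e,\delta$. Write
$$ge\equiv ae+b\delta,\qquad g\delta\equiv ke+d\delta,\qquad ad-bk=\varepsilon.$$
Let a tilde denote the identity if $\varepsilon=1$, and complex conjugation if $\varepsilon=-1$. Since $g$ respects $F^3$, we have $\sigma'\equiv a\tilde\sigma+b\tilde s$ and $s'\equiv k\tilde\sigma+d\tilde s$ modulo $\Z$. Taking imaginary parts gives
\begin{equation}\label{alpha}
\alpha=d\alpha'+b\beta'.
\end{equation}
The number $w$ is the ratio of the values at $\delta$ and $e$ of a non-zero form in $F^2$ which vanishes on $v$. Hence $w'=(k+d\tilde w)/(a+b\tilde w)$, and
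$$|d-bw'|\,|a+bw|=1.$$
Inverting $g$ exchanges the two factors. So we may assume that $|d-bw'|\le1$.

Suppose that $b\ne0$. Then $|\im w'|\le1$. By Proposition \ref{large}, $y'<2$ and $H'<10$. Since $\re w'\ge0$ and $w'\ne0$, the integers $b$ and $d$ cannot have opposite signs. Since $\alpha>0$, (\ref{alpha}) now gives $b\ge1$ and $d\ge0$. There are three possibilities.
\begin{itemize}
\item Let $d\ge2$. By Proposition \ref{harm}(1), $\alpha\ge2\alpha'+\beta'\ge2-y'/2>1$. This contradicts $\alpha<1$.
\item Let $d=0$. Then $b=1$ and $|w'|\le1$, so $\alpha=\beta'<0.14$ by Proposition \ref{harm}(4). Since $\alpha\ge y/(1+y^2)$ and $y>0.67$, we get $y>6$. By Proposition \ref{large}(3), $H>\frac{10}3y^3/(1+y^2)>10$. This contradicts $H=H'$.
\item Let $d=1$. Then $|1-bw'|\le1$ means that $\re(1/w')\ge b/2$. By Proposition \ref{harm}(2), $b=1$ and $\psi'\in I$. We compose $g$ with complex conjugation at $\psi'$. Since $\bar e=\delta-e$, the new value of $b$ is $d-b=0$.
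\end{itemize}

So we may assume that $b=0$. Then $d=1$ by (\ref{alpha}), and $ge=\varepsilon e+nv$ with $n\in\Z$.

If $\varepsilon=-1$, then $\re(\sigma_2'-\sigma')=-\re(\sigma_2-\sigma)$. By Proposition \ref{harm}(3), $\psi'\in J$. Composing $g$ with the standard reflection at $\psi'$, we may assume that $\varepsilon=1$.

Now $\sigma'=\sigma+n$. By Lemma \ref{univ}, $n=0$ and $\psi=\psi'$. Since $gv=v$ and $u_j(v)\ne0$, we have $u_j\circ g=u_j$ for $j=1,2$. Hence $g=1$.
\end{proof}

\subsection{The general case}
\begin{thm}\label{standard}
Every equivalence is standard.
\end{thm}
\begin{proof}
Using $*$, we may assume that $|u_2(v)|\le|u_2(v^*)|$ at both $\psi$ and $\psi'$. Inverting $g$ if necessary, we may also assume that $|u_2'(v)|\le|u_2(v)|$. By Proposition \ref{norm}(1), the primitive vector $a=gv$ satisfies
\begin{equation}\label{short}
|u_1(a)|^2\le\lambda,\qquad |u_2(a)|\le|u_2(v)|\le|u_2(v^*)|
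\end{equation}
at $\psi$. By Proposition \ref{fix} it suffices to show that a standard equivalence takes $a$ to $v$. For $|\psi|\le r_0$ this follows from Lemma \ref{small}(2).

Let $|\psi|\ge r_0$. By (\ref{HR}), (\ref{short}) and Proposition \ref{norm}, the integers $Q(a,v)$ and $Q(a,v^*)$ have modulus at most $\lambda+0.52<1$. So they vanish, and $a=mv+ne$ with coprime integers $m,n$. We may assume that $m\ge0$.

By (\ref{short}), $|mt_2-n|\le|t_2|\le|t_2+1|$. By Proposition \ref{harm}(3), $\re\sigma_2\ge0$. Hence $-\frac12\le x_2\le0$.

Suppose that $m=0$. Then $a=\pm e$ and $|t_2|\ge1$, so $y_2\ge\sqrt3/2$. By Proposition \ref{norm}(3), $y\ge\sqrt3$. By Proposition \ref{large}(3), $H'=K>10$. Parts (2) and (4) of the same proposition give $y'>2$ and $\rho'(v)>1$. But $\rho'(v)=\rho(e)\le\frac12$, which is a contradiction.

Suppose that $m\ge2$. Then $4y_2^2\le\frac14+y_2^2$, so $y_2<0.3$. By Proposition \ref{large}(4), $y<2$. If $y\ge y_c$, then Proposition \ref{large}(1) gives
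$$|u_1(a)|^2\ge4y^2/K\ge\tfrac12>\lambda.$$
If $y<y_c$, then $|\psi|<1$ by Lemma \ref{univ}. In this case $|mt-n|\ge|2t+1|$. For $m=2$ this holds because $n$ is odd and $-1\le x\le0$, and for $m\ge3$ because $9y^2\ge1+4y^2$. So Lemma \ref{disc} gives
$$|u_1(a)|^2\ge|u_1(2v-e)|^2>\lambda.$$
Both cases contradict (\ref{short}).

Hence $m=1$. From $|t_2-n|\le|t_2|$ and $-\frac12\le x_2\le0$ we get $n=0$ or $n=-1$. Thus $a=v$ or $a=v^*$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Using $\iota$, we may assume that $\psi,\psi'\in S$. A Hodge isometry gives an equivalence of sign $+1$. By Theorem \ref{standard} it is, up to sign, a composite of an even number of the reflections of \S2.3. Each of them replaces $\psi^5$ by its complex conjugate. Hence $\psi^5=\psi'^5$.

Composing with a power of $\iota$, we are reduced to the case $\psi=\psi'$. If $\psi\ne0$, the standard self-equivalences of sign $+1$ are $\pm1$. If $\psi=0$, they are the ten maps $\pm\zeta^j$. These are generated by $-1$ and $\iota$, since $\iota$ acts on $H^{3,0}(W_0)$ with order $5$.

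Finally, the monodromy logarithms at $\psi^5=1$ and $\psi^5=\infty$ have ranks $1$ and $3$. So $\Phi$ sends these two points to distinct boundary points, and $\Phi$ is injective on $\mathbb{P}^1$.
\end{proof}

\end{document}
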